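# The lower tail of random positive semidefinite sums: weak variance and the exact fourth-moment edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the lower deviation of a sum of independent positive semidefinite $p\times p$ matrices by $(2+\varepsilon)\sigma+C_\varepsilon\sigma_*\sqrt{\log(2p/\delta)}$, assuming only second moments. Here $\sigma_*^2$ is the weak variance, and $\sigma^2$ is the uncentred matrix variance when the summands have rank one. The bound implies Oliveira's lower-tail theorem and can be smaller by a power of $p$. We also find the optimal high-dimensional form of that theorem. Under its hypothesis with constant $h\ge\sqrt3$, the worst-case smallest eigenvalue tends to $(1-h\sqrt{y/3})_+^2$ when $p/n\to y$.

## 1. Introduction

Throughout, "psd" means real symmetric positive semidefinite, and $\|\cdot\|$ is the operator norm.

### 1.1 Previous results

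Let $B_1,\dots,B_n$ be i.i.d. psd $p\times p$ matrices with mean $\Sigma$, and let $\widehat\Sigma=\frac1n\sum_iB_i$. Assume
$$\mathbb E(v^TB_1v)^2\le h^2(v^T\Sigma v)^2\qquad(v\in\mathbb R^p).\tag{1}$$
After restricting to the range of $\Sigma$ and changing coordinates, one may take $\Sigma=I$. The main theorem of Oliveira [O] states that, with probability at least $1-\delta$,
$$\lambda_{\min}(\widehat\Sigma)\ge1-7h\sqrt{\frac{p+2\log(2/\delta)}n}.\tag{2}$$
The best related results that we know fall into three groups.

*Bounds in terms of $h$.* For $B_i=X_iX_i^T$, Yaskov [Y], following [SV, KM], proved the lower bound $1-4h\sqrt{p/n}-h\sqrt{2\log(1/\delta)/n}$. Zhivotovskiy [Z] proved a version of (2) with the effective rank in place of $p$.

*The Bai–Yin edge.* For vectors with i.i.d. coordinates and $p/n\to y<1$, the smallest eigenvalue tends to $(1-\sqrt y)^2$ [BY]. Chafaï and Tikhomirov [CT] extended the lower bound to dependent coordinates. They assume uniform integrability of the squared marginals and a tail condition on every orthogonal projection.

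*Bounds in terms of variances.* For independent psd matrices $A_i$, the matrix Laplace method bounds the lower deviation of $\sum_iA_i$ by
$$\Big(2\Big\|\sum_i\mathbb EA_i^2\Big\|\log(p/\delta)\Big)^{1/2};\tag{3}$$
see [T1]. Tropp [T1, T2] compares the lower deviation with that of a Gaussian matrix $Z=\sum_jg_jK_j$, which must then be estimated separately. For that step, Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [BKNPW], improving on [BBvH], prove
$$\mathbb E\|Z\|\le2\|\mathbb EZ^2\|^{1/2}+6\kappa\sqrt{\log p},\qquad\kappa^2=\lambda_{\max}\big([K_jK_i]_{i,j}\big).\tag{4}$$
For general coefficients, $\kappa^2$ cannot be replaced by the smaller weak variance, even at the cost of constants [BBvH, §8.1]. Also, for Wishart matrices the Gaussian comparison gives $1-2\sqrt y$, which is vacuous when $n\le4p$ [T1].

### 1.2 New results

Let $A_1,\dots,A_n$ be independent psd $p\times p$ matrices with $\mathbb E\|A_i\|^2<\infty$, not all almost surely zero. They need not be identically distributed. Put
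$$M=\sum_iA_i,\qquad Y=\mathbb EM-M,\qquad L=\max\{\lambda_{\max}(Y),0\},$$
so that $M\succeq\mathbb EM-LI$. Define
$$V=\sum_i\mathbb E[\operatorname{tr}(A_i)A_i],\quad\sigma^2=\|V\|,\quad r=\frac{\operatorname{tr}V}{\|V\|}\le p,\quad\sigma_*^2=\sup_{|v|=1}\sum_i\mathbb E(v^TA_iv)^2.$$
For rank-one summands, $V=\sum_i\mathbb EA_i^2$. For any fixed psd $H$, diagonalizing $H$ and applying Cauchy–Schwarz gives
$$\sum_i\mathbb E[\operatorname{tr}(HA_i)A_i]\preceq\sigma_*^2\operatorname{tr}(H)\,I.\tag{5}$$
Taking $H=I$, and using $v^TA_iv\le\operatorname{tr}A_i$ for unit $v$, we get $\sigma_*\le\sigma\le\sqrt p\,\sigma_*$.

**Theorem 1.** *For every $q\ge1$,*
$$(\mathbb EL^q)^{1/q}\le r^{1/q}\big(2\sigma+\tfrac32\sigma_*\sqrt q\big).$$
*For all $\varepsilon,\delta\in(0,1]$, with probability at least $1-\delta$,*
$$L\le(2+\varepsilon)\sigma+4\sigma_*\sqrt{\log(2r/\delta)/\varepsilon}.\tag{6}$$

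In Oliveira's setting take $A_i=B_i/n$. Then $\sigma_*\le h/\sqrt n$ and $\sigma\le h\sqrt{p/n}$, so (6) with $\varepsilon=1$ implies (2), including the constant $7$.

For rank-one summands, the bounds compare as follows, up to constants and with $t=\log(2p/\delta)$.

| Bound | Lower deviation |
|---|---|
| Oliveira (2) | $\sigma_*\sqrt p+\sigma_*\sqrt t$ |
| Matrix Laplace (3) | $\sigma\sqrt t$ |
| Theorem 1 | $\sigma+\sigma_*\sqrt t$ |

Section 6 shows that Theorem 1 can also beat the combination of Gaussian comparison and (4) by an unbounded factor.

In the isotropic case we obtain the Bai–Yin form of the edge.

**Theorem 2.** *Suppose $\mathbb EM=I$. Let $(\rho,c_0)$ be either of the pairs*
$$\text{(a)}\ \ (\sigma,\,4),\qquad\qquad\text{(b)}\ \ \big(\sigma_*\sqrt{(p+8)/3},\ 22\big).$$
*If $\rho\le1$, then for all $\varepsilon,\delta\in(0,1]$, with probability at least $1-\delta$,*
$$\lambda_{\min}(M)\ge(1-\rho)^2-\varepsilon\rho-c_0\,\sigma_*\sqrt{\log(2p/\delta)/\varepsilon}.$$

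**Corollary 3 (sharp form of Oliveira's theorem).** *Assume (1) with $\Sigma=I$. If $n\ge h^2(p+8)/3$ and $t=\log(2p/\delta)\le p$, then with probability at least $1-\delta$,*
$$\lambda_{\min}(\widehat\Sigma)\ge\Big(1-h\sqrt{\frac{p+8}{3n}}\Big)^2-24\,h\sqrt{\frac pn}\,\Big(\frac tp\Big)^{1/3}.\tag{7}$$
*If $h\ge\sqrt3$ is fixed and $p,n\to\infty$ with $p/n\to y\in(0,\infty)$, then*
$$\inf\ \mathbb E\lambda_{\min}(\widehat\Sigma)\longrightarrow\big(1-h\sqrt{y/3}\big)_+^2.\tag{8}$$
*The infimum may be taken over all laws satisfying (1) with $\Sigma=I$, or only over those of the form $B_1=XX^T$.*

Thus the optimal high-dimensional replacement for the constant $7$ is $2/\sqrt3$. The exact threshold for a positive lower bound is $n\sim h^2p/3$. In comparison, (2) needs $n>49h^2p$ and Yaskov's bound needs $n>16h^2p$.

We make no sharpness claim for $h^2<3$. For vectors this range is asymptotically empty, because averaging (1) over the sphere gives $h^2\ge3p/(p+2)$. We have also not optimized the constants multiplying $\sqrt{\log(1/\delta)}$, which are larger than Yaskov's.

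Finally, Theorem 1 sharpens Rudelson's inequality [R]. The weak-variance bound that fails for general Gaussian series holds for rank-one coefficients.

**Corollary 4.** *Let $K_1,\dots,K_m$ be fixed psd matrices, not all zero, and define $\sigma,\sigma_*,r$ as above with $A_j=K_j$. If the $g_j$ are independent standard Gaussians, then for every $q\ge1$,*
$$\Big(\mathbb E\Big\|\sum_jg_jK_j\Big\|^q\Big)^{1/q}\le(2r)^{1/q}\big(2\sigma+\tfrac32\sigma_*\sqrt q\big).$$

### 1.3 Method

We regard multiplication by $M$ as an operator on functions of $A_1,\dots,A_n$, and we bound the part of it that raises the degree in the Hoeffding decomposition. This parallels the creation-operator method of [BKNPW]. Our condition (13) is modelled on Lehner's formula [Leh].

The main new ingredient is Lemma 5. It supplies Cauchy–Schwarz weights adapted to each Hoeffding component, and these weights are what make $\sigma_*$ appear. Their construction is in the spirit of Lewis weights [Lew] and the barrier method [BSS].

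## 2. Weights that are stable under adding a summand

This section is deterministic. Fix a matrix $G\succ0$ and a number $\alpha>0$.

Given a finite family $(P_j)_{j\in S}$ of nonzero psd matrices, consider the function
$$w\longmapsto\log\det\Big(G^{-1}-\sum_{j\in S}w_jP_j\Big)+\alpha\sum_{j\in S}\log w_j$$
on the set where all $w_j>0$ and $\sum_jw_jP_j\prec G^{-1}$. This set is nonempty, open, convex and bounded. The function has negative definite Hessian and tends to $-\infty$ at the boundary. It therefore has a unique maximizer $w^S$, which depends continuously on the $P_j$ by the implicit function theorem. Put
$$R_S=\Big(G^{-1}-\sum_{j\in S}w_j^SP_j\Big)^{-1},\qquad H_S=R_S-G\succeq0,$$
with $R_\emptyset=G$.

**Lemma 5.** *We have $\operatorname{tr}H_S\le\alpha|S|\,\|G\|$. If a nonzero psd matrix $P_i$, $i\notin S$, is added to the family, its weight satisfies*
$$\frac1{w_i^{S\cup i}}\le\big\|R_S^{1/2}P_iR_S^{1/2}\big\|+\frac1\alpha\operatorname{tr}(R_SP_i).\tag{9}$$

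Adding $P_i$ may change all the weights. The point of (9) is that $R_S$ does not depend on $P_i$.

*Proof.* The first-order conditions are
$$w_j^S\operatorname{tr}(R_SP_j)=\alpha\qquad(j\in S).\tag{10}$$
Summing them gives $\operatorname{tr}(G^{-1}H_S)=\operatorname{tr}[(G^{-1}-R_S^{-1})R_S]=\alpha|S|$. This proves the first claim.

Write $w,R$ for the objects attached to $S$, and $w',R'$ for those attached to $S\cup i$. Then
$$R^{-1}-R'^{-1}=w_i'P_i+\sum_{j\in S}(w_j'-w_j)P_j.$$
Multiply by $R'-R$ and take traces. By (10), the term with index $j\in S$ contributes
$$\alpha(w_j'-w_j)(1/w_j'-1/w_j)\le0.$$
Set $U=R^{-1/2}R'R^{-1/2}\succ0$ and $Q=w_i'R^{1/2}P_iR^{1/2}$. We have shown that
$$0\le\operatorname{tr}[(U-I)^2U^{-1}]\le x,\qquad\text{where }x:=\operatorname{tr}[Q(U-I)].$$
Condition (10) for $S\cup i$ gives $\operatorname{tr}(QU)=\alpha$, so $x=\alpha-\operatorname{tr}Q$. Applying Cauchy–Schwarz to $QU^{1/2}$ and $U^{-1/2}(U-I)$ gives
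$$x^2\le\operatorname{tr}(Q^2U)\,\operatorname{tr}[(U-I)^2U^{-1}]\le\alpha\|Q\|\,x.$$
Hence $\alpha-\operatorname{tr}Q\le\alpha\|Q\|$. Dividing by $\alpha w_i'$ gives (9). ∎

Now fix also $\eta\in(0,1]$, and write
$$T(A)=(1-\eta)AGA+\eta\operatorname{tr}(GA)A,\qquad c=1+\frac1{\alpha\eta}.$$

**Lemma 6.** *Let $A_1,\dots,A_n$ be psd. For each $S\subseteq\{1,\dots,n\}$ there are psd matrices $H_S$ and $W_j^S$ ($j\in S$), which are measurable functions of $(A_j)_{j\in S}$ alone, with the following properties. First,*
$$\sum_{j\in S}W_j^S\preceq cG^{-1},\qquad\operatorname{tr}H_S\le\alpha|S|\,\|G\|.\tag{11}$$
*Second, for all $i\notin S$ and $u,z\in\mathbb R^p$,*
$$2|u^TA_iz|\le u^TW_i^{S\cup i}u+z^T\big[T(A_i)+\eta^{-1}\operatorname{tr}(H_SA_i)A_i\big]z.\tag{12}$$

*Proof.* If $A_j=0$, set $W_j^S=0$ and leave $j$ out of the construction. Inequality (12) is trivial for such an index. For $A_j\ne0$ define
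$$a_j=\operatorname{tr}(GA_j),\qquad C_j=A_j^{1/2}GA_j^{1/2},$$
$$D_j=(1-\eta)C_j+\eta a_jI,\qquad P_j=A_j^{1/2}D_j^{-1}A_j^{1/2}.$$
Apply Lemma 5 to the $P_j$ and put $W_j^S=c\,w_j^SP_j$. This gives (11).

To prove (12), drop the index $i$, and write $w=w_i^{S\cup i}$ and $H=H_S$. Since $0\preceq C\preceq aI$, we have $C\preceq D$ and $\eta aI\preceq D\preceq aI$. Therefore
$$\|G^{1/2}PG^{1/2}\|=\|D^{-1/2}CD^{-1/2}\|\le1,\qquad P\preceq\frac A{\eta a},\qquad\operatorname{tr}(GP)\le\frac1\eta.$$
It follows that $\|R_S^{1/2}PR_S^{1/2}\|=\|P^{1/2}(G+H)P^{1/2}\|\le1+\operatorname{tr}(HP)$. So (9) yields
$$\frac1w\le1+\frac1{\alpha\eta}+\Big(1+\frac1\alpha\Big)\operatorname{tr}(HP)\le c\Big(1+\frac{\operatorname{tr}(HA)}{\eta a}\Big).$$
We have $u^TAz=(D^{-1/2}A^{1/2}u)^T(D^{1/2}A^{1/2}z)$ and $A^{1/2}DA^{1/2}=T(A)$. Hence
$$2|u^TAz|\le cw\,u^TPu+\frac1{cw}\,z^TT(A)z.$$
Insert the bound on $1/w$ and use $T(A)\preceq aA$ to obtain (12). ∎

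## 3. A quadratic-form inequality

Return to the random matrices of Section 1.2, and define the linear map
$$\mathcal T_\eta(G)=\sum_i\mathbb E\big[(1-\eta)A_iGA_i+\eta\operatorname{tr}(GA_i)A_i\big].$$
In Sections 3 and 4 we assume that $\rho>0$, $\eta\in(0,1]$ and a deterministic $G\succ0$ satisfy
$$G^{-1}+\mathcal T_\eta(G)\preceq2\rho I.\tag{13}$$
We set
$$\beta=\Big(1+\frac2\eta\sqrt{\|G\|\,\|G^{-1}\|}\Big)\sigma_*,\qquad\Delta=2\rho.$$
**If $\mathbb EM=I$ and $\rho\le1$, we also allow the choice $\Delta=2\rho-\rho^2$.**

For $p\times p$ matrix-valued functions of $(A_1,\dots,A_n)$, write $\langle F,F'\rangle=\mathbb E\operatorname{tr}(F^TF')$ and $\|F\|_2^2=\langle F,F\rangle$. Let $\mathbb E_i$ denote integration over $A_i$ alone. The Hoeffding decomposition of a bounded $F$ is
$$F=\sum_{S\subseteq\{1,\dots,n\}}F_S,\qquad F_S=\prod_{j\in S}(1-\mathbb E_j)\prod_{j\notin S}\mathbb E_j\,F.$$
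Each $F_S$ is bounded, depends only on $(A_j)_{j\in S}$, and satisfies $\mathbb E_jF_S=0$ for $j\in S$. In particular the components are orthogonal, and
$$\mathcal E(F):=\sum_i\|F-\mathbb E_iF\|_2^2=\sum_S|S|\,\|F_S\|_2^2.$$

**Proposition 7.** *If $F$ is bounded, $\|F\|_2=1$ and $\mathcal E(F)\le k$ with $k>0$, then*
$$\langle F,YF\rangle\le\Delta+\beta\sqrt k.$$

*Proof.* **Step 1: the degree-raising term.** Put $\Lambda=\sum_i\langle F-\mathbb E_iF,\ A_i\,\mathbb E_iF\rangle$. We have
$$\mathbb E_iF=\sum_{S\not\ni i}F_S,\qquad F-\mathbb E_iF=\sum_{S\not\ni i}F_{S\cup i}.$$
Suppose $S\ne S'$ both omit $i$. Integrating over $A_j$ for some $j\in S\triangle S'$ shows that $\langle F_{S'\cup i},A_iF_S\rangle=0$. Thus
$$\Lambda=\sum_S\sum_{i\notin S}\langle F_{S\cup i},A_iF_S\rangle.$$

Apply (12) to corresponding columns of $F_{S\cup i}$ and $F_S$. After reindexing, the first terms on the right of (12) add up to
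$$\sum_S\Big\langle F_S,\sum_{i\in S}W_i^SF_S\Big\rangle\le\sum_S\langle F_S,cG^{-1}F_S\rangle.$$
In the second terms, $A_i$ is independent of $(F_S,H_S)$ because $i\notin S$, so we may integrate over $A_i$ first. By (5) and (11),
$$\sum_{i\notin S}\mathbb E_i\big[T(A_i)+\eta^{-1}\operatorname{tr}(H_SA_i)A_i\big]\preceq\mathcal T_\eta(G)+\frac{\alpha|S|\,\|G\|\sigma_*^2}\eta\,I.$$
Add the two contributions and use (13):
$$2|\Lambda|\le2\rho+\frac1\eta\Big(\frac{\|G^{-1}\|}\alpha+\alpha k\|G\|\sigma_*^2\Big).$$
Since $\alpha>0$ is arbitrary, optimizing over it gives
$$2|\Lambda|\le2\rho+(\beta-\sigma_*)\sqrt k.\tag{14}$$

**Step 2: the mean term.** Write $\bar A_i=\mathbb EA_i$. By Cauchy–Schwarz, $\sum_{i\in S}\bar A_i\preceq\sigma_*\sqrt{|S|}\,I$. By Jensen's inequality, $\sum_S\sqrt{|S|}\,\|F_S\|_2^2\le\sqrt k$. Since $\mathbb E_iF$ is independent of $A_i$, orthogonality gives
$$\sum_i\langle\mathbb E_iF,A_i\mathbb E_iF\rangle=\sum_S\Big\langle F_S,\Big(\mathbb EM-\sum_{i\in S}\bar A_i\Big)F_S\Big\rangle\ge\langle F,(\mathbb EM)F\rangle-\sigma_*\sqrt k.\tag{15}$$

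**Step 3: positivity.** Let $b\in[0,1]$. Expanding $\langle F-b\mathbb E_iF,\ A_i(F-b\mathbb E_iF)\rangle\ge0$ gives
$$\langle F,A_iF\rangle\ge(2b-b^2)\langle\mathbb E_iF,A_i\mathbb E_iF\rangle+2b\langle F-\mathbb E_iF,A_i\mathbb E_iF\rangle.$$
Sum over $i$ and apply (14) and (15). Since $b$ and $2b-b^2$ lie in $[0,1]$, we obtain
$$\langle F,YF\rangle\le(1-b)^2\langle F,(\mathbb EM)F\rangle+2b\rho+\beta\sqrt k.$$
The choice $b=1$ gives $\Delta=2\rho$. If $\mathbb EM=I$ and $\rho\le1$, the choice $b=1-\rho$ gives $\Delta=2\rho-\rho^2$. ∎

## 4. From the quadratic form to tail bounds

Let $Y_+$ be the positive part of $Y$, and let $m_j=\mathbb E\operatorname{tr}Y_+^j$. Because $Y\preceq\mathbb EM$, the matrix $Y_+$ is bounded, however heavy the tails of the $A_i$ are.

The next lemma combines the scalar Stroock–Varopoulos inequality with an exchangeable-pair computation, as in [MJCFT].

**Lemma 8.** *For every integer $j\ge2$, we have $\mathcal E(Y_+^{j/2})\le\frac{j+2}4\,m_j$.*

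*Proof.* Let $f(x)=x_+^{j/2}$, $g(x)=x_+^{j-1}$ and $c_j=\frac{j^2}{4(j-1)}\le\frac{j+2}4$. Then $(f')^2=c_jg'$ almost everywhere, so Cauchy–Schwarz gives
$$(f(x)-f(x'))^2\le c_j(x-x')(g(x)-g(x')).$$
Let $Y,Y'$ be symmetric matrices with orthonormal eigenbases $(u_a)$ and $(u_b')$. Apply this inequality to each pair of eigenvalues, multiply by $(u_a^Tu_b')^2$, and sum. The result is
$$\operatorname{tr}\big[(f(Y)-f(Y'))^2\big]\le c_j\operatorname{tr}\big[(Y-Y')(g(Y)-g(Y'))\big].$$

Now obtain $Y'$ from $Y$ by replacing $A_i$ with an independent copy $A_i'$. Then $Y-Y'=A_i'-A_i$. By exchangeability,
$$\begin{aligned}\|f(Y)-\mathbb E_if(Y)\|_2^2&=\tfrac12\mathbb E\operatorname{tr}\big[(f(Y)-f(Y'))^2\big]\\&\le c_j\,\mathbb E\operatorname{tr}[(A_i'-A_i)g(Y)]=c_j\,\mathbb E\operatorname{tr}[(\bar A_i-A_i)g(Y)].\end{aligned}$$
The right side sums over $i$ to $c_j\,\mathbb E\operatorname{tr}[Yg(Y)]=c_jm_j$. ∎

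**Proposition 9.** *Suppose $d\ge1$ and $\sum_i\mathbb E\operatorname{tr}(A_i^2)\le d\Delta^2$. Then for every $q\ge1$,*
$$(\mathbb EL^q)^{1/q}\le d^{1/q}\big(\Delta+\tfrac\beta2\sqrt q\big).\tag{16}$$
*For all $\varepsilon,\delta\in(0,1]$, with probability at least $1-\delta$,*
$$L\le(1+\varepsilon/2)\Delta+1.2\,\beta\sqrt{\log(2d/\delta)/\varepsilon}.\tag{17}$$

*Proof.* We may assume that $Y_+$ is not almost surely zero. Apply Proposition 7 to $F=Y_+^{j/2}/\sqrt{m_j}$, taking $k=(j+2)/4$ by Lemma 8. This gives
$$m_{j+1}\le\big(\Delta+\tfrac\beta2\sqrt{j+2}\big)m_j\qquad(j\ge2).$$
By independence, $m_2\le\mathbb E\operatorname{tr}Y^2\le\sum_i\mathbb E\operatorname{tr}(A_i^2)\le d\Delta^2$. For an integer $\ell\ge2$, iteration and the arithmetic–geometric mean inequality yield
$$\Big(\frac{m_\ell}d\Big)^{1/\ell}\le\Delta+\frac\beta{2\ell}\sum_{j=2}^{\ell-1}\sqrt{j+2}\le\Delta+\frac\beta2\cdot\frac{\ell-2}\ell\sqrt{\ell+1}\le\Delta+\frac\beta2\sqrt{\ell-1}.$$
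Take $\ell=\lfloor q\rfloor+1$. Since $(\mathbb EL^q)^{1/q}\le m_\ell^{1/\ell}$, we get (16).

Now put $t=\log(2d/\delta)$ and $q=t/\log(1+\varepsilon/2)>1$. By Markov's inequality and (16),
$$\mathbb P\Big(L>(1+\varepsilon/2)\big(\Delta+\tfrac\beta2\sqrt q\big)\Big)\le de^{-t}\le\delta.$$
Finally, $\log(1+\varepsilon/2)\ge0.4\,\varepsilon$ and $0.75/\sqrt{0.4}<1.2$. This gives (17). ∎

## 5. Proofs of the main results

### Theorem 1 and Theorem 2(a)

Take $\eta=1$, $G=I/\sigma$ and $\rho=\sigma$. Then
$$G^{-1}+\mathcal T_1(G)=\sigma I+V/\sigma\preceq2\sigma I,$$
so (13) holds, and $\beta=3\sigma_*$. Both allowed values of $\Delta$ lie in $[\sigma,2\sigma]$. Hence
$$\sum_i\mathbb E\operatorname{tr}(A_i^2)\le\operatorname{tr}V=r\sigma^2\le r\Delta^2.$$
Proposition 9 with $d=r$ and $\Delta=2\sigma$ proves Theorem 1. With $\Delta=2\sigma-\sigma^2$ it proves Theorem 2(a), because $\lambda_{\min}(M)\ge1-L$ and $r\le p$. ∎

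### Theorem 2(b)

Let $\rho=\sigma_*\sqrt{(p+8)/3}$, $\eta=1/3$ and $\mathcal T=\mathcal T_{1/3}$. We construct a well-conditioned $G$ satisfying (13).

On symmetric matrices consider the bilinear form
$$\mathcal B(G,H)=\operatorname{tr}[H\mathcal T(G)]=\frac13\sum_i\mathbb E\big[2\operatorname{tr}(A_iGA_iH)+\operatorname{tr}(GA_i)\operatorname{tr}(HA_i)\big].$$
It is symmetric and positive semidefinite, and $\mathcal B(vv^T,vv^T)\le\sigma_*^2$ for unit vectors $v$.

We now use Gaussian smoothing, as in [O]. Let $G\succeq0$, and let $\theta\sim N(0,G)$ be independent of the $A_i$. The Gaussian fourth-moment formula gives
$$3\mathcal B(G,G)=\sum_i\mathbb E(\theta^TA_i\theta)^2\le\sigma_*^2\,\mathbb E|\theta|^4=\sigma_*^2\big[(\operatorname{tr}G)^2+2\operatorname{tr}(G^2)\big].\tag{18}$$
This identity is the reason for choosing $\eta=1/3$.

Consider the compact convex set
$$\mathcal K=\{G:\ 0\preceq G\preceq(4/\rho)I,\ \operatorname{tr}G\le p/\rho\}.$$
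For $G\in\mathcal K$, (18) gives $\mathcal B(G,G)\le\sigma_*^2p(p+8)/(3\rho^2)=p$. By Cauchy–Schwarz for $\mathcal B$, every unit vector $v$ satisfies
$$0\le v^T\mathcal T(G)v\le\sigma_*\sqrt p\le\sqrt3\,\rho<\tfrac74\rho.$$
Thus $N(G)=(2\rho I-\mathcal T(G))^{-1}$ is well defined, and
$$\frac1{2\rho}I\preceq N(G)\preceq\frac4\rho I.\tag{19}$$

Put $s(G)=\min\{1,\ p/(\rho\operatorname{tr}N(G))\}$. The continuous map $G\mapsto s(G)N(G)$ sends $\mathcal K$ into itself, so by Brouwer's theorem it has a fixed point $G$. If $s(G)<1$, then $\operatorname{tr}G=p/\rho$, and
$$s(G)\,p=\operatorname{tr}\big[G(2\rho I-\mathcal T(G))\big]=2p-\mathcal B(G,G)\ge p.$$
This is a contradiction. Hence $G=N(G)$, which is (13) with equality.

By (19), $\|G\|\,\|G^{-1}\|\le8$, so $\beta\le(1+6\sqrt8)\sigma_*<18\sigma_*$. Take $\Delta=2\rho-\rho^2\in[\rho,2\rho]$. Applying (18) to the identity matrix gives
$$\sum_i\mathbb E\operatorname{tr}(A_i^2)\le\mathcal B(I,I)\le p\rho^2\le p\Delta^2.$$
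Now (17) with $d=p$ proves the claim, since $1.2\cdot18<22$. ∎

### Corollary 3

Apply Theorem 2(b) to $A_i=B_i/n$ with $\varepsilon=(t/p)^{1/3}$. Here $\sigma_*\le h/\sqrt n$ and
$$\rho\le h\sqrt{(p+8)/(3n)}\le\min\{1,\ h\sqrt{3p/n}\}.$$
Since $\sqrt{t/\varepsilon}=\varepsilon\sqrt p$, the two error terms total at most $(\sqrt3+22)\,\varepsilon h\sqrt{p/n}$. This proves (7).

Taking $\delta=1/p$ and using $\lambda_{\min}(\widehat\Sigma)\ge0$ gives the lower bound in (8). That bound is trivial when $h^2y\ge3$.

For the upper bound, let $\gamma=h^2/3\ge1$ and $X=\sqrt\gamma\,\xi g$. Here $g\sim N(0,I)$, and $\xi$ is an independent Bernoulli$(1/\gamma)$ variable. Then $\mathbb EXX^T=I$ and $\mathbb E(v^TX)^4=h^2|v|^4$.

Given the number $N$ of nonzero samples, $\widehat\Sigma$ is $\gamma N/n$ times a standard Gaussian sample covariance matrix with $N$ samples. In probability, $\gamma N/n\to1$ and $p/N\to\gamma y$. The Marchenko–Pastur theorem therefore gives
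$$\lambda_{\min}(\widehat\Sigma)\le(1-\sqrt{\gamma y})_+^2+o_{\mathbb P}(1).$$
This bound passes to expectations, because $0\le\lambda_{\min}(\widehat\Sigma)\le\widehat\Sigma_{11}$ and $\widehat\Sigma_{11}$ is bounded in $L^2$. ∎

### Corollary 4

For $j\le m$ and $l\le N^2$, let $A_{jl}=N^{-1/2}\xi_{jl}K_j$, where the $\xi_{jl}$ are independent Bernoulli$(1/N)$ variables. This family has exactly the parameters $\sigma,\sigma_*,r$ of the statement. By the central limit theorem, $Y$ converges in law to $Z=\sum_jg_jK_j$ as $N\to\infty$.

Theorem 1 and Fatou's lemma now bound $\mathbb E\lambda_{\max}(Z)_+^q$. By symmetry, $\mathbb E\|Z\|^q\le2\,\mathbb E\lambda_{\max}(Z)_+^q$. ∎

## 6. Examples and sharpness

**The constant 2 is optimal.** Take $A_i=X_iX_i^T/n$ with standard Gaussian $X_i$. Then $\sigma^2=(p+2)/n$ and $\sigma_*^2=3/n$. If $p/n\to y<1$, then $L\to2\sqrt y-y$ by [BY]. So Theorem 2(a) is asymptotically attained. Letting $y\to0$ shows that the coefficient $2$ in Theorem 1 cannot be lowered.

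**The Bai–Yin bound with unbounded kurtosis.** Let $\Pi$ be any random orthogonal projection of rank $k$ with $\mathbb E\Pi=(k/p)I$. Given $\Pi$, let $X$ be uniform on the sphere of radius $\sqrt p$ in its range. Then $\mathbb EXX^T=I$, and for unit $v$,
$$\mathbb E(v^TX)^4=\frac{3p^2}{k(k+2)}\,\mathbb E|\Pi v|^4\le\frac{3p}{k+2}.$$
For the sample covariance of $n$ independent copies of $X$, we get $\sigma^2=p/n$ and $\sigma_*^2\le3p/(kn)$. If $p/n\to y\in(0,1)$ and $k/\log p\to\infty$, Theorem 2(a) gives
$$\lambda_{\min}(\widehat\Sigma)\ge(1-\sqrt y)^2-o_{\mathbb P}(1),$$
whatever the law of $\Pi$.

Here (3) needs $n\gtrsim p\log p$. If $\Pi$ is uniform among $p/k$ disjoint coordinate blocks, then $h^2=3p/(k+2)$, and (2) needs $n\gtrsim p^2/k$.

**The logarithm is necessary.** In the same block model, let $k=o(\log p)$ and $n=\lfloor\frac p{2k}\log\frac pk\rfloor$. Then $\sigma\to0$ and $\sigma_*\sqrt{\log p}=O(1)$. By the coupon collector theorem, some block is missed with probability tending to one, and then $L=1$. So the factor $\sqrt{\log r}$ in (6) cannot be replaced by one of smaller order, even when $\sigma_*\ll\sigma$.

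**Theorem 1 does not follow from (4).** Testing the block matrix in (4) on vectors $(a_jv)_j$ shows that $\kappa\ge\sigma_*$, with $\sigma_*$ as in Corollary 4. So for rank-one psd coefficients, Corollary 4 is always at least as strong as (4), up to constants. The following example shows that it can be strictly stronger.

Let $D=\binom m2$. For $s\in\{\pm1\}^m$, put
$$x_s=D^{-1/2}(s_as_b)_{a<b}\in\mathbb R^D,\qquad K_s=2^{-m/2}x_sx_s^T.$$
Then $\sigma^2=1/D$. Bonami's inequality for Rademacher polynomials of degree two gives $\sigma_*^2\le81/D^2$. Testing on the unit vector $(2^{-m/2}x_s)_s$ and counting triangles gives
$$\kappa^2\ge4^{-m}\sum_{s,s'}(x_s^Tx_{s'})^3=\frac{m(m-1)(m-2)}{D^3}.$$
Thus $\sigma\asymp m^{-1}$, $\sigma_*\lesssim m^{-2}$ and $\kappa\gtrsim m^{-3/2}$.

Place $\lceil e^{m^2}\rceil$ copies of this family in mutually orthogonal blocks. The three estimates are unchanged, and now $\log p\asymp m^2$. Take $A_j=(1+\epsilon_j)K_j$ with independent uniform signs $\epsilon_j$. The centred Gaussian comparison matrix of [T2] is then $\sum_jg_jK_j$. Theorem 1 gives $\mathbb EL\lesssim\sigma$, whereas the right side of (4) is at least a constant times $\sigma(\log p)^{1/4}$.

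For summands of high rank, or nearly deterministic summands, the bounds of [T2, BKNPW] can be better than Theorem 1, because they use the centred matrix variance in place of $V$.
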